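# A short proof of the parabolic cylinder expansions for two coalescing turning points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunster obtained uniform expansions, in parabolic cylinder functions, for the solutions of $w''=(u^2f+g)w$ when two turning points coalesce. We give a short proof in which no normalising constant is computed. The only unknown that matters is a ratio of two constants, and Cauchy's theorem determines it. This also removes a hypothesis from Dunster's theorem.

## 1. Known results and what is new

Consider
$$w''=\{u^2f(a,z)+g(z)\}w,\qquad u\to+\infty,$$
where $f$ has two real zeros that coalesce as $a\to a_0$ and is negative between them.

Lynn and Keller [LK] constructed formal solutions. Olver [O1] proved approximations on the real line, uniformly in $a$; see [DMY] for a recent leading-order treatment. Sibuya [S] obtained exact local reductions to polynomial models by matching Stokes multipliers.

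The strongest result is Dunster's [D, §4]. It writes four recessive solutions as $AY+BY'$, with $Y$ a parabolic cylinder function, and expands $A$ and $B$ to all orders. The expansions hold in a complex domain that contains both turning points and extends to singularities of the equation. I know of no other proof, and [D] is still the reference given in [D3].

The proof in [D] has four parts.

1. Liouville–Green (LG) theory is applied to three equations: the given one, Weber's, and an auxiliary equation for $Y'$.
2. The normalising constants are computed and followed across branch cuts.
3. Their ratio is found by continuing a solution between the turning points onto a second sheet and applying Stirling's series. This fails when the turning points coalesce, so the main theorem *assumes* an expansion of the ratio [D, (4.22)].
4. The cuts are removed, and a theorem on annuli carries the expansions to the turning points.

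I keep Dunster's representation and his choice of Weber parameter. I also keep the idea, from [DGS], of computing $A$ and $B$ away from the turning points first. The simplification is to leave every constant unknown and use
$$\oint B\,d\zeta=0,\qquad \frac1{2\pi i}\oint\frac{d\zeta}{\sqrt{\zeta^2-\alpha^2}}=1 .$$
The first identity is a linear equation for the unknown ratio. The second makes that equation nondegenerate at every separation $2\alpha\ge0$ of the turning points. Cauchy's theorem was used in a related way in [D2, §5], for an inhomogeneous equation with one simple turning point.

The auxiliary equation, the explicit constants, the second sheet, Stirling's series and the assumed expansion all disappear. The proof also shows that only even powers of $u$ occur, and it gives a closed formula, (15), for the coefficients. Starting from Olver's normal form, it uses only elementary analysis and two textbook formulas for the parabolic cylinder function.

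## 2. The theorem

### Normal form

As in [O1, D], let $\zeta$ be Olver's conformal variable, so that $f\,dz^2=(\zeta^2-\alpha^2)\,d\zeta^2$ with $0\le\alpha\le\alpha_1$. Put $w=\{(\zeta^2-\alpha^2)/f\}^{1/4}V$. Then
$$V''=(u^2p^2+\psi)V,\qquad p=\sqrt{\zeta^2-\alpha^2}\sim\zeta. \tag{1}$$
Here $\psi$ is holomorphic in a simply connected domain $\Omega$ containing $I=[-\alpha,\alpha]$, and $p$ is single-valued off $I$.

Let $\xi=\int_\alpha^\zeta p$, and write a dot for $d/d\xi$. The function $W=p^{1/2}V$ satisfies
$$\ddot W=(u^2+\phi)W,\qquad \phi=\psi p^{-2}-p^{-3/2}(p^{-1/2})''.$$
The Riccati equation $\dot h+2uh+h^2=\phi$ has the formal solution $h=\sum_{s\ge1}F_su^{-s}$, where
$$F_1=\tfrac12\phi,\qquad 2F_{s+1}=-\dot F_s-\sum_{k=1}^{s-1}F_kF_{s-k}. \tag{2}$$
For a fixed $n\ge2$, put
$$\Phi_\pm=p^{-1/2}\exp\Big(\pm u\xi+\sum_{s<n}\frac{E_s}{(\pm u)^s}\Big),\qquad E_s=\int F_s\,d\xi .$$
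Since $\Omega$ is simply connected, a value of $\arg\zeta$ determines a branch of $\Phi_\pm$ on $\Omega\setminus I$.

### Hypotheses

Let $\omega_1,\dots,\omega_4=i,1,-i,-1$ and $\epsilon_j=(-1)^{j+1}$, with indices taken mod 4. Let $x_j$ be a boundary point of $\Omega$ at $\omega_j\infty$. As usual in LG theory, all paths from $x_j$ begin along one fixed curve.

Fix positive constants $\delta,R,C_1,C_2,\dots$. A piecewise smooth path in $\Omega$ from $x_j$ is *progressive* if, along it,
$$\epsilon_j\operatorname{Re}\xi\ \text{ is nondecreasing},\qquad \operatorname{dist}(\zeta,I)\ge\delta,\qquad \int|F_s\,d\xi|\le C_s\quad(s\ge1).$$
Let $Z_j$ be the union of these paths, and let $D=\bigcup_j(Z_j\cap Z_{j+1})$. Let $\Sigma$ consist of the points with $|\zeta|>R$ that make an angle greater than $\pi/8$ with both axes. We assume:

* **(H1)** For each $j$, a progressive path $\Gamma_j$ joins $x_j$ to $x_{j+1}$. The constant $R$ is so large that these paths avoid $\Sigma$.
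* **(H2)** $D$ contains a piecewise smooth Jordan curve $\mathcal C$ around $I$, of length at most $R$.

We orient $\mathcal C$ positively and take the base point of the $E_s$ on $\Gamma_1$.

These are the assumptions of [D], with their uniformity made explicit. The conditions there on $f$ and $g$ at $x_j$ serve to make the integrals converge [O2, Ch. 10], and the uniform error estimates there rest on their boundedness. (H1) is assumed after [D, (4.8)], and (H2) replaces the circle in [D, Theorem 4.3].

Paths in [D] need only stay away from $\pm\alpha$. For endpoints away from $I$ this is equivalent. Near the rest of $I$ we have $|\operatorname{Re}\xi|\asymp\operatorname{dist}(\zeta,I)$, so a path in $\Omega\setminus I$ with monotone $\operatorname{Re}\xi$ cannot approach $I$ and leave again.

### Comparison functions

The function $U(b,x)$ is the entire solution of $U''=(x^2/4+b)U$ with
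$$U\sim x^{-b-1/2}e^{-x^2/4},\qquad U'\sim-\tfrac12xU\qquad(x\to\infty,\ |\arg x|\le\pi/2). \tag{3}$$
Given $\lambda$, put $x=\sqrt{2u}\,\zeta$ and
$$Y_{1,3}=e^{\mp\pi i\lambda/2}\,U(\lambda+\tfrac12,\mp ix),\qquad Y_{2,4}=\frac{\sqrt{2\pi}}{\Gamma(\lambda+1)}\,U(-\lambda-\tfrac12,\pm x).$$
The standard connection formula says that
$$Y_2=Y_1+Y_3,\qquad Y_4=e^{\pi i\lambda}Y_1+e^{-\pi i\lambda}Y_3. \tag{4}$$
For (3) and (4), see [DLMF, §§12.2, 12.9]. Define
$$\kappa=\lambda+\tfrac12-\tfrac12u\alpha^2,\qquad \hat\alpha^2=\alpha^2+2\kappa/u,\qquad \hat p=\sqrt{\zeta^2-\hat\alpha^2}.$$
Then $Y_j''=u^2\hat p^2Y_j$. Hats denote the LG quantities of this equation. By (2), $\hat F_s=O(\zeta^{-2s-2})$, so we may take $\hat E_s$ single-valued and zero at infinity. We fix the constant in $\hat\xi=\int\hat p$ by
$$u(\xi-\hat\xi)=\kappa(\log\zeta+q),\qquad q=\int_\infty^\zeta\Big(\frac2{p+\hat p}-\frac1t\Big)dt. \tag{5}$$
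The integrand is $O(t^{-3})$. Finally, using principal branches, put
$$P_\pm=\mp u^{-1}\Phi_\pm\hat\Phi_\mp',\qquad Q_\pm=p\,\Phi_\pm\hat\Phi_\mp .$$

**Notation.** We write $[X]$ for $X(1+O(u^{-n}))$. We also put
$$\langle\zeta\rangle=3+|\zeta|,\qquad \varpi_n=\langle\zeta\rangle^{|\kappa|}\log^n\langle\zeta\rangle,$$
except that $\varpi_n=1$ if $\hat\alpha=\alpha$ for all large $u$.

Implied constants, and the meaning of "$u$ large", depend only on $n,\alpha_1,\delta,R$ and the $C_s$. All estimates are therefore uniform in $a$, and they allow $f$ and $g$ to depend on $u$.

**Theorem.** *Assume (H1) and (H2), and let $u$ be large. One can choose $\lambda$, and normalise the solutions $V_j$ of (1) recessive at $x_j$, so that*
$$V_j=AY_j+BY_j'\qquad(j=1,2,3,4), \tag{6}$$
*where $A$ and $B$ are holomorphic in $\Omega$ and $A(0)=1$. For every $n\ge2$ the following hold.*

**(a)** *The parameter satisfies*
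$$\kappa=-\frac1{2\pi i}\sum_{s<n,\ s\text{ odd}}u^{-s}\oint_{\mathcal C}F_s\,d\xi+O(u^{-n}).$$

**(b)** *There are constants $K_\pm=1+O(1/u)$, with expansions in powers of $1/u$ up to $O(u^{-n})$, such that on $D$*
$$2A=[K_+P_+]+[K_-P_-],\qquad 2upB=[K_+Q_+]-[K_-Q_-]. \tag{7}$$

**(c)** *There are functions $A_s,B_s$, holomorphic in $\Omega$ and independent of $n$, such that on $D$ and everywhere inside $\mathcal C$*
$$A=1+\sum_{s=1}^{n-1}\frac{A_s}{u^{2s}}+O\Big(\frac{\varpi_{2n}}{u^{2n}}\Big),\qquad 
B=\frac1{u^2}\sum_{s=0}^{n-1}\frac{B_s}{u^{2s}}+O\Big(\frac{\varpi_{2n+1}}{\langle\zeta\rangle u^{2n+2}}\Big).$$

### Relation to Dunster's statements

Equation (6) is [D, (4.1)–(4.5)], and (a) is [D, Theorem 2.1].

Part (b) is [D, (4.9)–(4.10)], with an error factor on each term as in [D, §5]. Dunster's $e_s$ are our $\hat E_s$, and his $\tilde e_s$ arise on writing $\hat\Phi_\pm'$ as an exponential. Different integration constants only rescale $K_\pm$.

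Part (c) is the main theorem, [D, Theorem 4.3], without its hypothesis (4.22). When $\hat\alpha=\alpha$, as for Legendre functions, it gives exactly the printed conclusion. When $\hat\alpha\ne\alpha$, the printed conclusion needs two corrections.

* Its prefactor $\{(\zeta^2-\hat\alpha^2)/f\}^{1/4}$ is infinite at the turning points, and must have $\alpha$ in place of $\hat\alpha$.
* A weight is unavoidable as $\zeta\to\infty$, as shown in §5. Our weight is bounded on bounded sets, and (b) needs none.

## 3. Liouville–Green estimates

We first record some consequences of (2). By induction, each $\dot F_s$ is integrable along a progressive path, so each $F_s$ is $O(1)$ there. By (H1) and (H2), the $E_s$ and their periods are then $O(1)$ as well.

The part of the formal Riccati equation that is odd in $u$ reads
$$2h_{\rm even}=-\frac{d}{d\xi}\log(1+h_{\rm odd}/u).$$
Integrating this around $\mathcal C$, and integrating its hatted version from infinity, gives
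$$\oint_{\mathcal C}F_s\,d\xi=0\quad(s\text{ even}),\qquad \hat\Phi_+'\hat\Phi_--\hat\Phi_+\hat\Phi_-'=[2u]. \tag{8}$$

The next lemma is the standard LG estimate [D1], proved here for completeness. From now on $h$ denotes the truncated sum $\sum_{s<n}F_su^{-s}$. Its residual is
$$r=\phi-\dot h-2uh-h^2=2F_nu^{1-n}-\sum_{k,l<n\le k+l}F_kF_lu^{-k-l}.$$

**Lemma 1.** *Let $M\ge1$. Consider a path from infinity on which $|e^{2u(t-\xi)}|\le M$ whenever the $\xi$-value $t$ precedes $\xi$. Let $\|\cdot\|$ be the $L^1(|d\xi|)$ norm on the path, and suppose $\|r\|,\|h\|<\infty$. Then (1) has a solution $\Phi_+(1+\eta)$ with $\eta,\dot\eta\to0$ at the start and*
$$u|\eta|,\ |\dot\eta|\ \le\ M\|r\|\exp\{M(2\|h\|+\|r\|/u)\}.$$
*The analogous statement for $\Phi_-$ follows on reversing the sign of $\xi$.*

*Proof.* The equation for $\eta$ is $\ddot\eta+2u\dot\eta=T$, where $T=r(1+\eta)-2h\dot\eta$. It suffices to solve
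$$\eta=\frac1{2u}\int^\xi(1-e^{2u(t-\xi)})\,T\,dt,\qquad \dot\eta=\int^\xi e^{2u(t-\xi)}\,T\,dt .$$
Iterate from zero, and measure size by $\max(u|\eta|,|\dot\eta|)$. The successive increments are at most $M\|r\|\{M(2\|h\|+\|r\|/u)\}^k/k!$ for $k=0,1,\dots$. Summing proves the lemma. ∎

With $M=1$ this contains the explicit error bound [D, (2.9)]. We now apply it to both equations. Let $\Phi_j$ and $\hat\Phi_j$ be the branches of $\Phi_{\epsilon_j}$ and $\hat\Phi_{\epsilon_j}$ with $|\arg\zeta-(2-j)\pi/2|<\pi$.

**Lemma 2.** *There are sets $G_j\supset\Gamma_{j-1}\cup\Gamma_j$, with $D\subset(G_1\cup G_3)\cap(G_2\cup G_4)$, such that on $G_j$*
$$V_j=[k_j\Phi_j],\qquad V_j'=[k_j\Phi_j'], \tag{9}$$
*and, provided $\kappa=O(1/u)$,*
$$Y_j=[\hat k_j\hat\Phi_j],\qquad Y_j'=[\hat k_j\hat\Phi_j']. \tag{10}$$
*Here $k_j$ and $\hat k_j$ are nonzero and independent of $\zeta$.*

*Proof.* Let $d(\zeta)=\operatorname{dist}(\zeta,I)$ and $H_j=\{\operatorname{Re}(\zeta/\omega_j)\ge0\}$. We have $|p|\ge d$ and $|p-\zeta|\le\alpha$. The function $\operatorname{Re}\xi$ vanishes on $I$ and is symmetric in both axes. In the first quadrant it increases with $\operatorname{Re}\zeta$ and decreases with $\operatorname{Im}\zeta$, because $p$ lies in that quadrant.

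Thus $\epsilon_j\operatorname{Re}\xi\ge d^2/2$ on the axis $\partial H_j$, and $\epsilon_j\operatorname{Re}\xi\le0$ on the other axis. A progressive path from $x_j$ therefore satisfies
$$\epsilon_j\operatorname{Re}\xi\ge\delta^2/2\quad\text{outside }H_j. \tag{11}$$
In particular it never meets the half-axis opposite to $\omega_j$, so it stays on the branch $\Phi_j$.

*The sets.* Define $G_j$ as $Z_j$ was defined, but with the $C_s$ doubled, and then remove $\Sigma\setminus H_j$. It suffices to show that a removed point $\zeta\in Z_j$ lies in $G_{j+2}$.

Such a point lies between two directions $\omega_k,\omega_{k+1}$, one of which is $\omega_{j+2}$. Prolong its path from $x_j$ radially to infinity. The resulting curve meets $\Gamma_k$, because their ends alternate. The prolongation lies in $\Sigma$, so the meeting point is on the original path. Follow $\Gamma_k$ from $x_{j+2}$ to that point, and then the original path to $\zeta$. This shows that $\zeta\in G_{j+2}$.

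*Proof of (9).* Apply Lemma 1 with $M=1$, $\|r\|=O(u^{1-n})$ and $\|h\|=O(1/u)$. The derivative estimate follows because $\Phi_\pm'/\Phi_\pm=\pm up\,(1+O(1/u))$. All paths from $x_j$ give the same solution, since they begin along the same curve. Different $n$ give proportional solutions, since their Wronskian tends to zero at $x_j$. This is the recessive solution.

*Proof of (10).* We need a path in $\mathbb C$ on which $1/d$, $\int|t|^{-3}|dt|$ and the total decrease of $u\epsilon_j\operatorname{Re}\hat\xi$ are all bounded. Note that $u|\hat p-p|=O(1/d)$.

If $\zeta\in H_j$, come in from infinity along the ray $\zeta+\omega_js$, $s\ge0$. On it $d\ge d(\zeta)$, and $\epsilon_j\operatorname{Re}\xi$ increases at a rate at least $\max(0,s-\alpha_1)$. Hence $u\epsilon_j\operatorname{Re}\hat\xi$ can decrease only for $s\le\alpha_1+1$, and only by $O(1)$.

If $\zeta\in G_j\setminus H_j$, then $|\operatorname{Re}\xi(\zeta)|\ge c|\zeta|^2$ for a constant $c>0$. This follows from (11) for bounded $\zeta$, and from $\xi\sim\zeta^2/2$ and $\zeta\notin\Sigma$ for large $\zeta$. Follow the level curve of $\operatorname{Re}\xi$ inward from $\zeta$. It is monotone in both coordinates, and by (11) it ends on $\partial H_j$, after a length of at most $2|\zeta|$. At its points $t$,
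$$c|\zeta|^2\le|\operatorname{Re}\xi(t)|\le(|\zeta|+\alpha_1)\,d(t),$$
so $1/d(t)=O(1/|\zeta|)$. Appending this arc to the ray through its endpoint therefore preserves all three bounds.

Lemma 1 now gives a solution of Weber's equation with the required estimates. Both it and $Y_j$ decay along the ray, together with their derivatives, so they are proportional. The factor is the same for all rays: by (3), $Y_j$ is asymptotic to a constant multiple of $\zeta^{-1/2-\epsilon_j(\lambda+1/2)}e^{\epsilon_ju\zeta^2/2}$, and so is $\hat\Phi_j$. ∎

## 4. Proof of the theorem

### Step 1. The parameter and the representation

By (9), $V_j$ and $V_{j+1}$ have different logarithmic derivatives on $\Gamma_j$, so they are independent. The solutions $V_1$ and $V_3$ are also independent. Otherwise (9) would give $V_1'/V_1$ on all of $\mathcal C$, and the number of zeros of $V_1$ inside $\mathcal C$ would be
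$$\frac1{2\pi i}\oint_{\mathcal C}\Big(up-\frac{p'}{2p}\Big)d\zeta+O(1/u)=-\frac{u\alpha^2}2-\frac12+O(1/u)<0 .$$
We can therefore scale the $V_j$ so that
$$V_2=V_1+V_3,\qquad V_4=e^{\pi i\lambda}V_1+e^{-\pi i\lambda}V_3. \tag{12}$$
This determines $\lambda$ modulo 1; adding 1 changes the sign of $V_4$.

By (12), $V_1/V_3$ tends to $-1$ at $x_2$ and to $-e^{-2\pi i\lambda}$ at $x_4$. Near $x_2$ we have $\Phi_1=\Phi_3$. Near $x_4$ we have $\Phi_1=m\Phi_3$, where
$$m=-\exp\Big(-\pi iu\alpha^2+\sum_{s<n}u^{-s}\oint_{\mathcal C}F_s\,d\xi\Big)$$
is the factor that $\Phi_+$ gains in one circuit of $I$. So (9) gives
$$m=[e^{-2\pi i\lambda}]. \tag{13}$$
Choose the integer in $\lambda$ so that $\kappa=O(1/u)$. Taking logarithms and using (8) proves (a).

Now (10) applies, and it shows that $Y_1$ and $Y_2$ are independent. Define $A$ and $B$ by (6) for $j=1,2$. They are holomorphic in $\Omega$, because the determinant of this system is a nonzero constant. Since (4) and (12) are the same relations, (6) also holds for $j=3,4$.

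### Step 2. Only two constants remain

One circuit of $I$ multiplies $\Phi_\pm$ by $m^{\pm1}$, by (8), and multiplies $\hat\Phi_\pm$ by $e^{\mp2\pi i\lambda}$. By (13) these factors agree up to $[1]$. We may therefore pass to principal branches in both functions at once. With $K_j=k_j/\hat k_j$, we obtain on $G_j$
$$\frac{V_j}{Y_j}=\Big[K_j\frac{\Phi_{\epsilon_j}}{\hat\Phi_{\epsilon_j}}\Big],\qquad A[\hat\Phi_{\epsilon_j}]+B[\hat\Phi_{\epsilon_j}']=[K_j\Phi_{\epsilon_j}]. \tag{14}$$

At $x_2$, both $V_1/V_3$ and $Y_1/Y_3$ tend to $-1$, so $K_3=[K_1]$. At $x_1$, both $V_4/V_2$ and $Y_4/Y_2$ tend to $e^{-\pi i\lambda}$, so $K_4=[K_2]$. Put $K_+=K_1$ and $K_-=K_2$.

At each point of $D$, the second equation in (14) holds for one odd and one even $j$. Cramer's rule and (8) now give (7), with $K_\pm$ still unknown.

### Step 3. Expansion of $P_\pm$ and $Q_\pm$

The functions $q$, $\hat p/p$, $\hat p'/\hat p^2$, $\hat F_s$ and $\hat E_s$ are holomorphic in $\hat\alpha^2-\alpha^2$ in a fixed small disc, and uniformly bounded there for $\zeta\in D$. By (a), $\kappa$ has an odd expansion in $1/u$, and $\hat\alpha^2-\alpha^2=2\kappa/u$ has an even one.

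Insert these expansions and (5) in the definitions of $P_\pm$ and $Q_\pm$, and apply Taylor's theorem. This gives power series $\mathsf P(u)$ and $\mathsf Q(u)$ in $1/u$, independent of $n$ and with constant term 1, such that on $D$
$$P_\pm\simeq\mathsf P(\pm u),\qquad Q_\pm\simeq\mathsf Q(\pm u).$$
Here $\simeq$ means that truncating before $u^{-n}$ leaves an error $O(u^{-n}\varpi_n)$. The weight comes from the only unbounded factor, $e^{\pm\kappa\log\zeta}$, whose Taylor remainder is at most $|\kappa\log\zeta|^ne^{|\kappa\log\zeta|}$. This factor is absent when $\hat\alpha=\alpha$.

The coefficients of $\mathsf P$ and $\mathsf Q$ are holomorphic and single-valued on $\Omega\setminus I$. Indeed, the only possibly multivalued ingredient is the formal series $\kappa\log\zeta+\sum E_su^{-s}$, and its period is zero by (a) and (8).

### Step 4. Cauchy's theorem determines the ratio

Put
$$J(u)=\frac1{2\pi i}\oint_{\mathcal C}\mathsf Q(u)\,\frac{d\zeta}p .$$
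This series has bounded coefficients, and its constant term is 1 for every $\alpha\ge0$. Let $J_n$ be its truncation before $u^{-n}$. Since $B$ is holomorphic inside $\mathcal C$, (7) gives
$$0=\frac u{\pi i}\oint_{\mathcal C}B\,d\zeta=[K_+J_n(u)]-[K_-J_n(-u)].$$
Thus $K_\pm=[\Lambda/J_n(\pm u)]$, where $\Lambda=K_+J_n(u)\neq0$. Substituting in (7), we find on $D$
$$\boxed{\ \frac A\Lambda\simeq\text{even part of }\frac{\mathsf P}J,\qquad \frac{upB}\Lambda\simeq\text{odd part of }\frac{\mathsf Q}J\ } \tag{15}$$
where parity refers to $u$.

### Step 5. The turning points

Let $X$ be $A/\Lambda$ or $uB/\Lambda$. On $\mathcal C$, (15) reads
$$X=\sum_{s<n}X_su^{-s}+O(u^{-n}),$$
with each $X_s$ holomorphic on $\Omega\setminus I$.

Hold $\alpha$ and $\psi$ fixed, let $s<n$, and suppose that $X_0,\dots,X_{s-1}$ extend holomorphically to $\Omega$. As $u\to\infty$, the holomorphic functions $u^s(X-\sum_{k<s}X_ku^{-k})$ converge uniformly on $\mathcal C$ to $X_s$. By the maximum principle they converge uniformly inside $\mathcal C$. By Morera's theorem their limit continues $X_s$ to all of $\Omega$.

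By induction every $X_s$ extends. The remainder $X-\sum_{s<n}X_su^{-s}$ is then holomorphic inside $\mathcal C$, so it is $O(u^{-n})$ there, with the same constant as on $\mathcal C$. The coefficients are bounded there for the same reason.

In particular, $A(0)/\Lambda$ has an even expansion with constant term 1. Divide all the $V_j$, and hence $A$, $B$ and $K_\pm$, by $A(0)$. This normalisation does not depend on $n$, and it gives the claims about $K_\pm$ in (b). Applying (15) with $2n$ and $2n+1$ in place of $n$ gives (c). ∎

## 5. Two remarks

**A weight is necessary.** By (b) and (5),
$$A=\cosh(\kappa\log\zeta)+O(1/u)$$
at points of $D$ where $|\kappa\log\zeta|\le1$. If $\kappa\ne0$, the unbounded path $\Gamma_1$ contains a point with $|\kappa\log\zeta|=1$. At that point $|A-1|\ge 2/5$ for large $u$, whereas $A\to1$ on $\mathcal C$.

So no normalisation gives an unweighted uniform expansion on $D$ unless $\hat\alpha=\alpha$ for all large $u$. In that case (c) provides one. In general $\kappa$ does not vanish: for $\alpha=0$, part (a) gives $\kappa=-\psi(0)/(2u)+O(u^{-3})$.

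**A check at coalescence.** For Legendre's equation with $a=0$, [D, §5] gives
$$\kappa=0,\qquad z^2=1-e^{-\zeta^2},\qquad E_1=\frac3{16z^2},\qquad \hat E_1=\frac3{16\zeta^2}.$$
Hence $E_1-\hat E_1=\frac3{32}+\frac{\zeta^2}{64}+\cdots$, and $J=1+\frac3{32u}+\cdots$. Formula (15), which is unaffected by the integration constant in $E_1$, yields
$$B_0=\frac{E_1-\hat E_1-3/32}{\zeta}=\frac\zeta{64}+\cdots .$$
This agrees with [D], where the constant $d_1(0)=-3/32$ is obtained from Stirling's series.
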